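\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,parskip,times}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\xhdr}[1]{\textbf{#1.}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Comparison-Based Choices from Arbitrary Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A person who compromises picks the $\ell$th of $k$ offered alternatives in some hidden order. Kleinberg, Mullainathan and Ugander showed that such comparison-based choice functions on $n$ alternatives can be learned from $O(n\log n)$ queries designed by the learner. From passive data they needed about $n^{k-1}$ observations, drawn uniformly at random. We show that control over the queries is almost irrelevant. A polynomial-time algorithm learns every such function from $\tilde O(k^2n)$ observations drawn from an \emph{arbitrary} distribution. A second makes only $k^2n^{1+o(1)}$ mistakes on a stream chosen by an adaptive adversary. Both results hold although it is NP-hard to find an order consistent with the data. We also show that $O(n)$ uniformly random observations suffice for an anonymous population whose members select different positions, which settles an open problem of that paper. The method extends from lines to trees, where it learns quartets in polynomial time from $n^{1+o(1)}$ samples under any distribution. Under a standard cryptographic assumption, it cannot extend to two dimensions.
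\end{abstract}

\section{Introduction}

Stores, search engines and recommenders keep long records of which options they displayed and which one was taken. Whoever analyzes such a record has rarely chosen the menus in it, and the menus are rarely uniform. They favor popular items, they group similar items, and they react to earlier choices. A useful theory of inference has to work on such data.

For people who maximize over a ranking, this theory exists. Each choice reveals some pairwise comparisons, a topological sort fits them, and nearly linearly many observations suffice whatever their distribution. Efficient algorithms with similar guarantees are known even for adversarial streams \cite{HKS}; see \cite{AMM} for recent work on learning a ranking from counterexamples. But people do not always maximize. They often take an intermediate option, so that the choice between two alternatives depends on what else is offered \cite{Sim}.

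\xhdr{Comparison-based choice functions}
Kleinberg, Mullainathan and Ugander \cite{KMU} model this behavior by a hidden linear order on a set $U$ of $n$ alternatives and a position $\ell$. From a set of $k$ alternatives, the individual picks the $\ell$th. They proposed that such choice-set effects need not be an algorithmic obstacle to inference. Their evidence is an algorithm that uses $O(n\log n)$ active queries. It pads two alternatives with $k-2$ fixed anchors and so reduces the problem to sorting.

A passive learner cannot pad. The passive algorithm of \cite{KMU} waits for the anchors to appear together in a uniformly random stream, which takes order $n^{k-1}\log n\log\log n$ observations. That paper leaves open the passive problem for populations, and comparisons in more than one dimension.

The real difficulty is computational. There are only $n!$ orders, so $O(n\log n)$ observations determine a good predictor under any distribution. But already for $k=3$ and $\ell=2$, finding a consistent order is the NP-hard \emph{betweenness} problem \cite{Op}. One can treat the comparisons as $O(n^2)$ unrelated unknowns, so that each choice is a linear equation, and learn from $O(n^2)$ observations. We know of no earlier polynomial-time algorithm that does better under arbitrary distributions, even for betweenness. Gaps of this kind can be real: for halfspaces on vectors with three nonzero entries, there is evidence that efficient learners need polynomially more data than inefficient ones \cite{DLS}.

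The closest recent results concern uniformly random instances. They include algorithms for refuting random ordering constraints \cite{ACLM2,Yu}, and the theorem of Arvanitakis, Chatziafratis, Luo and Makarychev \cite{ACLM} that a tree can be learned efficiently from $O(n)$ uniformly random quartets.

\xhdr{The present work: Inference without control of the queries}
Our main result is that in one dimension there is essentially no gap. We prove it in a slightly more general model. Besides $U$ there is a set $Y$ of individuals, with $|U|,|Y|\le n$. They share the hidden order, and each $y\in Y$ has an unknown position $\ell_y$. A \emph{query} is a pair $q=(S,y)$ with $S\subseteq U$ and $\ell_y\le |S|\le k$. Its answer $f(q)$ is the $\ell_y$th smallest member of $S$. The model of \cite{KMU} has one individual and $|S|=k$.

For queries drawn from any unknown distribution, we reach error $\eps$ in polynomial time from $\tilde O(k^2n/\eps)$ observations (Theorem~\ref{thm:passive}). For queries chosen by an adaptive adversary, we make $k^2n^{1+o(1)}$ mistakes in total, plus $kn^{o(1)}$ for each answer that deviates from the model (Theorem~\ref{thm:online}). For fixed $k$, the first bound is optimal up to logarithmic factors, and the $n^{1+o(1)}$ in the second is optimal up to the $o(1)$. The algorithms predict choices without producing an order, as the hardness of betweenness requires.

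Both results rest on one observation. Suppose that one of $a$ and $b$ is the chosen alternative, and take any threshold that lies between them. Counting the members of $S$ below the threshold tells us which of the two was chosen. The trouble is that no single threshold separates many of the pairs we meet. We therefore split the graph of pairs into well-connected pieces. In each piece some threshold separates many pairs, \emph{whatever the hidden order is}. These unknown thresholds together form a matrix of small factorization norm, and such matrices can be learned.

We then turn to anonymous populations, where each answer comes from a random position. Here $O(n)$ uniformly random observations recover the order approximately, for every mixture that carries any information about it (Theorem~\ref{thm:mix}). Finally we leave the line. Quartets in a tree can be learned efficiently from $n^{1+o(1)}$ samples under any distribution (Theorem~\ref{thm:tree}). In two dimensions, assuming local pseudorandom generators, no fixed polynomial number of observations suffices for all comparison-based rules (Proposition~\ref{prop:two}).

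Throughout, $n$ is sufficiently large, $\log$ has base two, and $\ip{A}{B}=\sum_{i,j}A_{ij}B_{ij}$ for matrices.

\section{Passive query complexity}

We begin with a learner that sees independent queries from a distribution about which it knows nothing.

\begin{theorem}\label{thm:passive}
There is a deterministic algorithm that takes $m$ independent queries from any distribution $\mathcal D$, together with their answers, and in time polynomial in $n$ and $m$ outputs a polynomial-time predictor $\hat f$. For every $\delta>0$, with probability at least $1-\delta$,
\[
\Pr_{q\sim\mathcal D}\big[\hat f(q)\ne f(q)\big]=O\!\left(\frac{k^2\,n\log^7 n\,\log(mk)+\log(1/\delta)}{m}\right).
\]
\end{theorem}

Our strategy is to find, for any weighting of the data, a briefly described rule that slightly favors true answers over false ones. Boosting then combines such rules into a short predictor that fits all the data. We first set out the tools.

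\xhdr{Thresholds}
For the analysis only, identify $U$ with $\{1,\dots,|U|\}$ in the hidden order. A \emph{threshold} is an integer $\tau\in\{0,\dots,n\}$. It \emph{separates} $a$ and $b$ if exactly one of them is at most $\tau$. For a query $q=(S,y)$, let
\[
\chi_q=\sum_{c\in S}e_c+k\,e_y\in\mathbb R^{U\cup Y},
\]
so that $\|\chi_q\|_1\le 2k$ and $\|\chi_q\|_2^2\le 2k^2$. Put $L=\lceil\log n\rceil+2$.

\begin{lemma}\label{lem:threshold}
There are vectors $x_{a,\tau}$, for $a\in U$ and thresholds $\tau$, and $z_c$, for $c\in U\cup Y$, all of squared length at most $L$, with the following property. For every query $q=(S,y)$ and all $a,b\in S$, the number
\[
\Gamma=\Big\langle x_{b,\tau}-x_{a,\tau},\ \sum_c\chi_q(c)\,z_c\Big\rangle
\]
satisfies $|\Gamma|\le k$. It is zero if $\tau$ does not separate $a$ and $b$. It is at least $1/2$ if $\tau$ separates them and $a=f(q)$.
\end{lemma}

\begin{proof}
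Use one coordinate for each dyadic subinterval of $\{1,\dots,2^{\lceil\log n\rceil}\}$, and one extra coordinate. Let $x_\tau$ be $1$ on the extra coordinate and on the maximal dyadic intervals inside $\{1,\dots,\tau\}$, and $0$ elsewhere. For $c\in U$, let $z_c$ indicate the dyadic intervals containing $c$. For $y\in Y$, let $z_y$ equal $(1/2-\ell_y)/k$ on the extra coordinate and $0$ elsewhere. Set $x_{a,\tau}=\one[a>\tau]\,x_\tau$. Then
\[
\Gamma=\big(\one[b>\tau]-\one[a>\tau]\big)\cdot\big(|\{c\in S:c\le\tau\}|-\ell_y+\tfrac12\big).
\]
The first two claims follow. Now let $a=f(q)$. If $a\le\tau<b$, at least $\ell_y$ members of $S$ are at most $\tau$, so the factors are $1$ and at least $1/2$. If $b\le\tau<a$, fewer than $\ell_y$ are, so the factors are $-1$ and at most $-1/2$.
\end{proof}

The second factor is the slope of the usual loss function for quantiles \cite{KB}. The logarithmic factorization norm of thresholds is also what drives the ranking algorithm of \cite{HKS}.

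We will use Grothendieck's inequality in the algorithmic form of Alon and Naor \cite{AN}. There are an absolute constant $c_0>0$ and a deterministic polynomial-time algorithm that, given a matrix $B$, finds vectors $u,v$ with entries $\pm1$ such that
\begin{equation}\label{eq:AN}
u^{\top}Bv\ \ge\ c_0\sum_{i,j}B_{ij}\ip{x_i}{z_j}\qquad\text{for all vectors $x_i,z_j$ of length at most }1.
\end{equation}

\xhdr{Boosting}
A \emph{contest} is a query with an ordered pair of distinct candidate answers. A \emph{judge} maps contests to $[-1,1]$ and changes sign when the two candidates are exchanged. The \emph{training contests} of a sample pit the true answer, listed first, against each other candidate. The next lemma is the standard combination of boosting \cite{FS} and Occam's razor \cite{BEHW}.

\begin{lemma}\label{lem:boost}
Let $\mathcal H$ be a fixed family of at most $2^\sigma$ judges, each computable in polynomial time. Suppose that every sample of size $m$ has at most $M$ distinct training contests, where $M\ge2$. Suppose also that for any probability weights on them, we can find in polynomial time a judge in $\mathcal H$ whose weighted average is at least $\gamma$. Then in time polynomial in $n$, $m$ and $1/\gamma$ we can find a predictor whose error, with probability at least $1-\delta$, is $O\big((\sigma\gamma^{-2}\log M+\log(1/\delta))/m\big)$.
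\end{lemma}

\begin{proof}
Give each training contest weight $1$. In round $t$, find a judge $H_t$ for the normalized weights and multiply each weight by $1-\gamma H_t/2$. After $T$ rounds the total weight is at most $Me^{-T\gamma^2/2}$. Since $\ln(1-x)\ge-x-x^2$ for $|x|\le1/2$, a contest with $\sum_tH_t\le0$ has weight at least $e^{-T\gamma^2/4}$. So for $T=\lfloor4\gamma^{-2}\ln M\rfloor+1$, the sum is positive on all training contests.

Predict the candidate that wins all its contests under $\sum_tH_t$, and use a fixed default if there is none. This predictor fits the sample and lies in a fixed family of size at most $2^{\sigma T}$. A member of that family with error above $\eps$ fits the sample with probability at most $e^{-\eps m}$. A union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:passive}]
Fix probability weights $w$ on the training contests $(q,a,b)$, where $a=f(q)$. Regard each contest as an edge $\{a,b\}$ of a weighted multigraph on $U$. Let $\mu(a)$ be the weighted degree of $a$ plus $1/n$, so that $\mu(U)\le3$.

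\xhdr{Phase 1: Splitting into expanders}
We use the recursive decomposition of \cite{KVV}. The \emph{ratio} of a cut $(A,P\setminus A)$ of a set $P$ is its weight divided by $\min(\mu(A),\mu(P\setminus A))$. If the smallest ratio in $P$ is $\Phi$, the spectral algorithm of Cheeger's inequality finds a cut of ratio at most $3\sqrt\Phi$. (Add loops to make the degrees equal to $\mu$.) Starting from $U$, split a set along this cut whenever its ratio is at most $\psi=1/(6\log(3n))$.

A vertex is on the lighter side at most $\log(3n)$ times. So the total weight cut is at most $\psi\mu(U)\log(3n)\le1/2$. In each final piece, every cut has ratio at least $\phi=\psi^2/9$.

Let $P$ be a final piece, and let $w(P)$ be the weight of the edges inside it. Choose $v\in P$ so that the parts of $P$ strictly below and strictly above $v$ in the hidden order both have measure at most $\mu(P)/2$. Every edge inside $P$ has an end other than $v$, so one of these parts has measure at least $w(P)/2$. That part is the lighter side of a cut made by a threshold $\tau_P$. Hence $\tau_P$ separates edges of weight at least $\phi\,w(P)/2$ inside $P$. Summing over the pieces gives weight at least $\phi/4$.

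\xhdr{Phase 2: Finding a judge}
Let
\[
B=\sum w(q,a,b)\,(e_b-e_a)\chi_q^{\top},
\]
where the sum is over training contests with $a$ and $b$ in the same piece. Assign the vector $x_{a,\tau_P}$ to row $a\in P$, and the vector $z_c$ to column $c$. By Lemma~\ref{lem:threshold}, no contest contributes negatively to $\sum_{a,c}B_{ac}\ip{x_{a,\tau_P}}{z_c}$, and the total is at least $\phi/8$. So \eqref{eq:AN} finds sign vectors with $u^\top Bv\ge c_0\phi/(8L)$. The algorithm needs only $B$ for this, and never sees the thresholds. The judge
\[
H(q,a,b)=\one[\text{$a$ and $b$ lie in the same piece}]\cdot\frac{(u_b-u_a)\ip{v}{\chi_q}}{4k}
\]
has weighted average $\Omega(1/(k\log^3n))$. It is specified by a partition and two sign vectors, which take $O(n\log n)$ bits. Apply Lemma~\ref{lem:boost} with $M=mk$.
\end{proof}

The dependence on $n$ is nearly optimal. If $k\le n/2$, place $k-2$ anchors at the ends of the order so that adding any two other alternatives gives a comparison between those two, as in \cite{KMU}. Disjoint pairs then give $\Omega(n)$ queries whose answers are independent, so $\Omega(n/\eps)$ observations are necessary. The same embedding of sorting forces $\Omega(n\log n)$ mistakes in the next model.

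\section{Adversarial query complexity}

A system that adapts its menus does not produce independent queries. We therefore drop all assumptions on the stream. In each round an adversary presents a query $(S,y)$, the learner predicts, and the adversary reports a member of $S$ as the answer. A \emph{mistake} is a prediction that differs from the report.

\begin{theorem}\label{thm:online}
There are $\Lambda=2^{O(\sqrt{\log n\log\log n})}$ and a deterministic learner, using time polynomial in $n$ per round, with the following property. On any stream, if some comparison-based choice function agrees with all but $\kappa$ of the reports, the learner makes at most $\Lambda\,(k^2n+k\kappa)$ mistakes.
\end{theorem}

We can no longer decompose the graph of pairs in advance. Each pair must be assigned to a piece before its answer is known, and the adversary may respond by choosing pairs that are close together within their pieces. Most of the proof builds a decomposition that withstands this. We then run a matrix multiplicative-weights algorithm on top of it.

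\xhdr{Covering a growing metric space}
We start with a subroutine. It combines ball growing \cite{AP} with the logarithmic method \cite{BS}.

\begin{lemma}\label{lem:cover}
Let $r>0$, and let points of a metric space arrive one at a time. We can efficiently maintain a family of clusters, which only gain points, such that after $V$ arrivals any two points within distance $r$ share a cluster, every cluster has diameter at most $r(4\log V+6)$, and the cluster sizes sum to at most $3V(\log V+1)$.
\end{lemma}

\begin{proof}
First consider a fixed set $Q$. Pick a remaining point, and let $B_j$ be the set of remaining points within $2rj$ of it. Take the least $j\ge0$ with $|B_{j+1}|\le2|B_j|$; then $j\le\log|Q|$. Make $B_{j+1}$ a cluster, delete $B_j$, and repeat. The clusters have total size at most $2|Q|$ and radius at most $2r(\log|Q|+1)$. Any subset of diameter at most $2r$ lies inside the cluster made when the first of its points is deleted.

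Apply this construction to each dyadic interval of arrival times as soon as that interval is complete. When point $t$ arrives, split $\{1,\dots,t-1\}$ into at most $\log V+1$ dyadic intervals. In each of them, the points within $r$ of the new point form a set of diameter at most $2r$. If that set is nonempty, add the new point to one cluster of the interval that contains the set. This increases a radius by at most $r$ over its original bound, and the three claims follow.
\end{proof}

\xhdr{An online decomposition}
The next lemma replaces Phase 1. It involves no choices and no hidden order, only a sequence of pairs.

\begin{lemma}\label{lem:decomp}
There are $\Lambda_0=2^{O(\sqrt{\log n\log\log n})}$ and a deterministic polynomial-time data structure as follows. It maintains a family of \emph{pieces}, which are subsets of $U$ that only gain elements. At any time, each pair in $U$ has a \emph{home}, which is a piece containing it. On request it \emph{records} a pair at its current home, after which pieces and homes may change. After any $m\le n^4$ requests:
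\begin{enumerate}
\item[(i)] the sizes of all pieces ever created sum to at most $n\Lambda_0$;
\item[(ii)] for every linear order on $U$ there are thresholds $\tau_P$, one for each piece, such that at least $m/\Lambda_0-n$ of the recorded pairs are separated by the threshold of the piece where they were recorded.
\end{enumerate}
\end{lemma}

Each piece will let probability mass diffuse slowly along the pairs recorded at it, and will put alternatives with similar mass into smaller pieces. An entropy argument, borrowed from the cut-matching game \cite{KKOV}, bounds the number of pairs that these smaller pieces miss. If one of them grows too large, then mass has travelled far in every linear order, which is what (ii) needs.

\begin{proof}
Set
\[
R=2^{\lceil\sqrt{\log n\log\log n}\,\rceil},\qquad D=\lceil\log_Rn\rceil,\qquad s_i=R^{D-i},\qquad \eta=\frac1{200\lceil\log n\rceil},\qquad K=\frac{\ln n}{\eta^3}.
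\]
The pieces form a tree with root $U$. A piece at depth $i$ has at most $s_i$ elements, and pieces at depth $D-1$ have no children. A piece is either live or retired, and retired pieces never change. To find the home of a pair, start at the root and move to the first live child containing the pair for as long as there is one.

\xhdr{The process at one piece}
A piece $P$ at depth $i<D-1$ works in epochs $j=0,1,2,\dots$. In epoch $j$, put $\beta=\eta2^{-j}$. Each $a\in P$ holds a probability vector $p_a$ on $U$. It is set to $e_a$ when the epoch begins, or when $a$ joins $P$. When $\{a,b\}$ is recorded at $P$, we update
\[
(p_a,p_b)\ \leftarrow\ \big((1-\beta)p_a+\beta p_b,\ \ \beta p_a+(1-\beta)p_b\big).
\]
Alternative $a$ \emph{publishes} a copy of $p_a$ when $p_a$ is initialized, and again after every $2^j$ updates that involve $a$.

The publications of the epoch are fed to Lemma~\ref{lem:cover}, with total variation distance and $r=3\eta$. There are at most $3n^4$ of them, so every cluster has diameter less than $1/2$. Each cluster defines a child of $P$, consisting of the alternatives that published its points. If a child would get more than $s_{i+1}$ elements, the epoch \emph{overflows}. We then retire all descendants of $P$ and begin the next epoch.

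Below, $|P|$ denotes the final size of $P$, and $M_j$ is the number of pairs recorded at $P$ in epoch $j$.

\xhdr{The pieces have small total size}
Suppose $\{a,b\}$ is recorded at $P$. No live child contains both, so their latest publications are more than $3\eta$ apart. Each vector is within $2^j\beta=\eta$ of its latest publication, so $p_a$ and $p_b$ are more than $\eta$ apart.

Write $h$ for entropy in nats, and let $\bar p=(1-\beta)p+\beta p'$, where $p$ and $p'$ are at distance $\Delta$. Pinsker's inequality gives
\[
h(\bar p)-(1-\beta)h(p)-\beta h(p')=(1-\beta)\,\mathrm{KL}(p\|\bar p)+\beta\,\mathrm{KL}(p'\|\bar p)\ge2\beta(1-\beta)\Delta^2.
\]
So each update raises $\sum_ah(p_a)$ by at least $\beta\eta^2$. This sum lies between $0$ and $|P|\ln n$, and hence
\begin{equation}\label{eq:Mj}
M_j\le2^jK|P|.
\end{equation}
The epoch therefore has at most $|P|+2M_j/2^j\le3K|P|$ publications, and its children have total size $O(|P|\log^5n)$.

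If $M_j<2^j$, only distinct unit vectors are published. All clusters are then singletons, and there is no overflow. So $P$ has $O(\log n)$ epochs, and all its children have total size $O(|P|\log^6n)$. Summing over the $D$ levels, the total size of all pieces is at most some $N=n\,2^{O(\sqrt{\log n\log\log n})}$.

\xhdr{An overflow forces separated pairs}
Fix a linear order. Split $P$ into at most $2R$ consecutive \emph{blocks} of at most $s_{i+1}/2$ elements each. Consider an epoch $j$ that overflows. Call a pair recorded in it \emph{crossing} if its ends are in different blocks, and \emph{inner} otherwise. Let $X$ be the number of crossing pairs.

Let $g_a$ be the mass that $p_a$ places outside the block of $a$. It starts at zero. An inner pair changes each of $g_a,g_b$ by $\beta|g_a-g_b|$, and it lowers $\sum_cg_c^2$ by
\[
2\beta(1-\beta)(g_a-g_b)^2\ge\beta(g_a-g_b)^2.
\]
A crossing pair changes each of $g_a,g_b$ by at most $\beta$, and so raises $\sum_cg_c^2$ by at most $4\beta$. Thus the sum of $(g_a-g_b)^2$ over the inner pairs is at most $4X$. By Cauchy--Schwarz, the absolute changes in all the $g_c$ during the epoch add up to at most
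\[
2\beta\sqrt{4XM_j}+2\beta X\le6\beta\sqrt{XM_j}.
\]

The overflowing cluster has publications from more than $s_{i+1}$ alternatives. Two publications from different blocks, each made when its owner had $g\le1/4$, are at distance at least $1/2$. So all such publications in the cluster come from one block. It follows that more than $s_{i+1}/2$ alternatives had $g>1/4$ at some time. Therefore $6\beta\sqrt{XM_j}\ge s_{i+1}/8$. Using \eqref{eq:Mj}, $|P|\le s_i$ and $48\eta\le1$, we get
\[
X\ge\frac{4^js_{i+1}^2}{(48\eta)^2M_j}\ge\frac{2^js_i}{KR^2}.
\]

Let $M_P$ be the total number of pairs recorded at $P$, and let $J$ be its last epoch. If $J=0$, then $M_P\le K|P|$. If $J\ge1$, then $M_P\le2^{J+1}Ks_i$ by \eqref{eq:Mj}, and epoch $J-1$ overflowed. So at least $M_P/(4K^2R^2)$ pairs are crossing, and one of the block boundaries separates at least $M_P/(8K^2R^3)$ of them. A piece at depth $D-1$ has at most $R$ elements, so there some threshold separates at least $M_P/R$ pairs.

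In total, at least $(m-KN)/(8K^2R^3)$ pairs are separated. Take $\Lambda_0=\max(KN/n,\,8K^2R^3)$. All vectors are rational with polynomially many bits, so the structure runs in polynomial time.
\end{proof}

\xhdr{The full algorithm and its analysis}
The learner is a form of the matrix exponentiated gradient method \cite{TRW,HKS}.

\begin{proof}[Proof of Theorem~\ref{thm:online}]
First consider the period up to the $n^4$th mistake. Work in dimension $d=\lceil n\Lambda_0\rceil+2n$. There is one coordinate for each member of $U\cup Y$. Whenever an alternative $a$ enters a piece $P$, we allot a fresh coordinate $(a,P)$. For a contest $(q,a,b)$ whose pair has home $P$, let
\[
\rho=e_{(b,P)}-e_{(a,P)},\qquad \Delta(q,a,b)=\rho\chi_q^\top+\chi_q\rho^\top.
\]
Since $\rho\perp\chi_q$, the operator norm of $\Delta$ is at most $2k$, and $\Delta^2=\|\chi_q\|_2^2\,\rho\rho^\top+2\chi_q\chi_q^\top$.

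The learner keeps a symmetric matrix $A$, initially zero. For each unordered pair in $S$ it computes $\ip{e^A}{\Delta(q,a,b)}/\tr e^A$ to within $n^{-4}$, using the negative of this value for $(q,b,a)$. It says that $a$ \emph{beats} $b$ if the value is positive. It predicts an alternative that beats all others in $S$, if there is one, and otherwise predicts arbitrarily.

After a mistake with report $a$, there is some $b$ that $a$ did not beat. With $\Delta=\Delta(q,a,b)$ and $\theta=1/(32k^2L\Lambda_0)$, the learner sets
\[
A\leftarrow A+\theta\Delta-\theta^2\Delta^2,
\]
and records $\{a,b\}$ in the data structure.

We have $e^{x-x^2}\le1+x$ for $|x|\le1/2$. With the Golden--Thompson inequality $\tr e^{A+B}\le\tr(e^Ae^B)$, this gives
\[
\tr e^{A+\theta\Delta-\theta^2\Delta^2}\le\tr e^A+\theta\ip{e^A}{\Delta}\le(1+n^{-4})\tr e^A.
\]
So after $m\le n^4$ mistakes, $\tr e^A\le ed$, and every eigenvalue of $A$ is at most $\ln(ed)$.

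Now take the order of the choice function in the statement, and the thresholds $\tau_P$ of Lemma~\ref{lem:decomp}. Let $Z$ be the Gram matrix of the following vectors: $x_{a,\tau_P}$ for coordinate $(a,P)$, $z_c$ for coordinate $c$, and zero for unused coordinates. Then $Z$ is positive semidefinite with entries at most $L$ in absolute value. Hence $\ip AZ\le dL\ln(ed)$, and $\ip{\Delta^2}Z\le16k^2L$ for every update.

By Lemma~\ref{lem:threshold}, $\ip\Delta Z\ge-2k$ always. If the report agrees with the choice function, then $\ip\Delta Z\ge0$, and $\ip\Delta Z\ge1$ when the pair is also separated. Therefore
\[
\theta\Big(\frac m{\Lambda_0}-n-3k\kappa\Big)-16\theta^2k^2Lm\ \le\ dL\ln(ed).
\]
By the choice of $\theta$, this yields $m\le\Lambda_1(k^2n+k\kappa)$ with $\Lambda_1=2^{O(\sqrt{\log n\log\log n})}$.

Finally, restart the learner after every $n^4$ mistakes. Since $k\le n$, we have $\Lambda_1k^2n\le n^4/2$. So a completed period containing $\kappa'$ deviating reports satisfies $n^4\le2\Lambda_1k\kappa'$. Adding up the periods proves the theorem with $\Lambda=2\Lambda_1$.
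\end{proof}

\section{Population mixtures}

So far the learner has known who answered each query. We now remove that information. Let $|U|=n$ and fix $k\ge2$. Each observation is a uniformly random $k$-set, together with its member in position $\ell$. The position is drawn independently from an unknown distribution $\pi=(\pi_1,\dots,\pi_k)$ and is not revealed.

This is the combination of passive streams and mixtures posed in \cite{KMU}. The case $k=2$ is noisy sorting, which is well understood \cite{MWR}. If $\pi$ is uniform, the data do not depend on the order. We show that this is the only obstruction.

\begin{theorem}\label{thm:mix}
There is a randomized polynomial-time algorithm, which is not given $\pi$, with the following property. For every non-uniform $\pi$ and all $\eps,\delta>0$, there is a constant $C$ such that the following holds for all large $n$. From $m=Cn$ observations, with probability at least $1-\delta$, the algorithm outputs an order that, possibly after reversal, ranks at least a $1-\eps$ fraction of all $k$-sets correctly.
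\end{theorem}

Such an order predicts the choice made at every position. Tallying further answers against it then estimates $\pi$, up to reflection. The proof considers the probability that $a$ is chosen when $b$ is also offered. As a function of $b$, this probability has a single step, located at $a$. So the columns of the resulting matrix reveal the line. We estimate the matrix using Grothendieck's inequality, as in \cite{GV}.

\begin{proof}
Number the alternatives in the hidden order. For $a\ne b$ let $M(a,b)=\Pr[a\text{ is chosen}\mid a,b\in S]$, and set $M(a,a)=0$. Let $J_x$ be binomial with $k-2$ trials and success probability $x$, and define the polynomials
\[
\alpha(x)=\mathbb E[\pi_{J_x+1}],\qquad\beta(x)=\mathbb E[\pi_{J_x+2}-\pi_{J_x+1}].
\]
The Bernstein polynomials are linearly independent and $\pi$ is not uniform, so $\beta$ is not identically zero. The number of the other $k-2$ members of $S$ that lie below $a$ is within $O(1/n)$ of $J_{a/n}$ in total variation. So off the diagonal, $M$ is within $O(1/n)$ of
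\[
M^*(a,b)=\alpha(a/n)+\beta(a/n)\,\one[b<a]\in[0,1].
\]
Put $F(b)=\frac1n\sum_{a\le b}\beta(a/n)^2$. The columns of $M^*$ satisfy
\begin{equation}\label{eq:line}
\tfrac1n\|M^*_b-M^*_{b'}\|_2^2=|F(b)-F(b')|.
\end{equation}

\xhdr{Phase 1: Estimating the matrix}
Let $t=\lceil(m/n)^{1/16}\rceil$. We regard $t$ as a large constant, and take $n$ large in terms of $t$ and $k$. From each observation, draw a uniformly random ordered pair $(a,b)$ of distinct members. If $a$ was chosen, add $n(n-1)/m$ to entry $(a,b)$ of a matrix $\hat M$. Then $\mathbb E\hat M=M$. Hoeffding's inequality and a union bound over the $4^n$ pairs of sign vectors show that, with probability $1-o(1)$,
\[
\max_{u,v}\,u^\top(\hat M-M)v\le2n^2\sqrt{n/m}=O(n^2t^{-8}).
\]

Let $\gamma_2(X)$ be the least $\gamma$ such that $X_{ab}=\ip{x_a}{z_b}$ for some vectors of squared length at most $\gamma$. This is a norm. By Grothendieck's inequality, its dual satisfies $\gamma_2^*(X)\le2\max_{u,v}u^\top Xv$. Using semidefinite programming, find $X$ that minimizes $\gamma_2^*(\hat M-X)$, to additive accuracy $n$, subject to $\gamma_2(X)\le t^4$.

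Split the hidden order into $t^8$ nearly equal blocks. Obtain $M'$ from $M^*$ by replacing ``$b<a$'' with ``$b$ is in an earlier block than $a$''. Then $M'$ has entries in $[0,1]$ and at most $t^8$ distinct columns, so $\gamma_2(M')\le t^4$. It differs from $M^*$ in $O(n^2t^{-8})$ entries. Hence $\gamma_2^*(\hat M-M')=O(n^2t^{-8})$, and by the choice of $X$ also $\gamma_2^*(X-M')=O(n^2t^{-8})$. Therefore
\[
\|X-M'\|_F^2\le\gamma_2(X-M')\,\gamma_2^*(X-M')=O(n^2t^{-4}),
\]
and the same bound holds for $\|X-M^*\|_F^2$.

\xhdr{Phase 2: Reading off the order}
Let $\hat d(b,b')=\frac1n\|X_b-X_{b'}\|_2^2$. Call $b$ \emph{good} if $\|X_b-M^*_b\|_2^2\le n/t^2$. All but an $O(t^{-2})$ fraction of the alternatives are good. For good $b$ and $b'$, \eqref{eq:line} gives $\hat d(b,b')=|F(b)-F(b')|+O(1/t)$.

Sample $t$ alternatives at random. Find the sampled pair with the largest $\hat d$, and let $b_0$ be one of its members. Output the alternatives in increasing order of $\hat d(b_0,\cdot)$.

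With probability $1-O(1/t)$, all the sampled alternatives are good, and they include one of the first and one of the last $n/\sqrt t$. Since $|\beta|\le1$, the value $F(b_0)$ is then within $O(t^{-1/2})$ of $0$ or of $F(n)$. So, up to one global reversal, we correctly order all good $b,b'$ for which $|F(b)-F(b')|$ exceeds a certain bound $O(t^{-1/2})$.

For every $\eps'>0$, the minimum of $\int_x^{x+\eps'}\beta^2$ over $x\in[0,1-\eps']$ is positive, because $\beta$ is a nonzero polynomial. So for large $t$, all good pairs at least $\eps'n$ positions apart are ordered correctly. The fraction of misordered pairs is then $O(\eps'+t^{-2})$. A union bound over the $\binom k2$ pairs in a $k$-set completes the proof.
\end{proof}

\section{Distance comparison in trees}

The method also applies when the hidden geometry is a tree. Let the $n$ alternatives be the leaves of an unknown unrooted tree whose internal vertices have degree three. A query is a set of four leaves. The answer, called a \emph{quartet}, is the way of grouping them into two pairs that has the smallest total distance. Equivalently, it is the pairing $ab|cd$ whose two paths are disjoint.

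Finding a tree consistent with given quartets is NP-hard \cite{Steel}. It is shown in \cite{ACLM} that $O(n)$ samples suffice statistically under every distribution, and that they suffice for an efficient algorithm under the uniform distribution. That algorithm outputs a tree and tolerates random noise. Ours does neither, but it works under every distribution.

\begin{theorem}\label{thm:tree}
There is a deterministic polynomial-time algorithm that takes $m$ independent quartets from any distribution and outputs a predictor whose error, with probability at least $1-\delta$, is at most
\[
\frac{n\,2^{O(\log^{2/3}n)}+O(\log(1/\delta))}{m}.
\]
\end{theorem}

A contest now involves two pairs of leaves, and both must be far apart in their pieces at once. So it is no longer enough that a small fraction of the pairs are far apart. We need most of them to be, which calls for expansion of small sets. The next lemma adapts the random-walk argument of Arora, Barak and Steurer \cite{ABS,Steurer}.

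In this section $R=2^{\lceil\log^{2/3}n\rceil}$. In a multigraph, $\vol(A)$ is the sum of the degrees in $A$, and $e(A)$ is the number of edges that $A$ \emph{spans}, that is, with both ends in $A$.

\begin{lemma}\label{lem:sse}
There is a polynomial-time algorithm that takes a loopless multigraph on $U$ with between $1$ and $n^5$ edges, and a number $s\le2n^5$, and does one of the following:
\begin{enumerate}
\item[(i)] it finds disjoint sets $A$, each with $2e(A)\le s/\sqrt R$, that together span a $2^{-O(\log^{1/3}n)}$ fraction of the edges;
\item[(ii)] it correctly reports that every family of disjoint sets, each of volume at most $s/R$, spans less than a quarter of the edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T=\lfloor(\log R)/24\rfloor$ and $\nu=n^{-6/T}/2=2^{-O(\log^{1/3}n)}$. We repeatedly search the current graph for a set $A$ with
\begin{equation}\label{eq:dense}
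0<\vol(A)\le s/\sqrt R\qquad\text{and}\qquad e(A)\ge\nu^2\vol(A)/16,
\end{equation}
and delete it along with its incident edges. Once an eighth of the edges are gone, the deleted sets satisfy (i). If a search fails before then, we report (ii). It remains to give a search that succeeds whenever (ii) is false.

In that case, some disjoint sets of volume at most $s/R$ still span an eighth of the current edges. One of them, $B$, has $2e(B)\ge\vol(B)/8>0$. Discard isolated vertices. Let $W$ be the operator that averages a function over neighbors, and weight all inner products and norms by degree. Then $W$ is a self-adjoint contraction, and $\ip{\one_B}{W\one_B}\ge\|\one_B\|^2/8$. Jensen's inequality gives $\|W^T\one_B\|^2\ge8^{-2T}\vol(B)$.

The function $\one_B/\vol(B)$ is a convex combination of the functions $e_z/\deg(z)$. So for some $z$, the functions $f_t=W^te_z/\deg(z)$ satisfy
\[
\|f_T\|^2\ge8^{-2T}/\vol(B)\ge R^{3/4}/s\ge n^{-6}.
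\]
Since $\|f_0\|\le1$, some $t<T$ has $\|f_{t+1}\|^2\ge2\nu\|f_t\|^2$. The nonnegative function $g=f_t+f_{t+1}$ then satisfies
\[
\|g\|_1=2,\qquad\|g\|^2\ge R^{3/4}/s,\qquad\ip g{Wg}\ge2\|f_{t+1}\|^2\ge\nu\|g\|^2.
\]

Let $\theta=\nu\|g\|^2/8$ and $\bar g=\max(g-\theta,0)$. The support of $\bar g$ has volume at most $2/\theta\le16s/(\nu R^{3/4})\le s/\sqrt R$. Also
\[
\ip{\bar g}{W\bar g}\ge\ip g{Wg}-2\theta\|g\|_1\ge\nu\|g\|^2/2.
\]
The left side is the sum of $\bar g(a)\bar g(b)$ over edges $(a,b)$, taken in both directions. Write each product as a minimum times a maximum. The squared maxima sum to at most $2\|g\|^2$, so Cauchy--Schwarz gives
\[
\sum_{(a,b)}\min(\bar g(a),\bar g(b))^2\ge\nu^2\|g\|^2/8\ge\nu^2\|\bar g\|^2/8.
\]
For the level sets $A_x=\{\bar g^2>x\}$, this says that $\int_0^\infty2e(A_x)\,dx\ge\frac{\nu^2}8\int_0^\infty\vol(A_x)\,dx$. So some level set of $g$ satisfies \eqref{eq:dense}. The search tries all $z$, all $t<T$, and all level sets.
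\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Write a contest as $ab|cd$ against $ac|bd$, where $a$ is the leaf with the smallest name. Call $(a,d)$ its \emph{first pair} and $(b,c)$ its \emph{second pair}. Exchanging the candidates exchanges $b$ and $c$. In a training contest, the tree paths from $a$ to $d$ and from $b$ to $c$ share at least one edge, and they traverse their shared edges in the same direction.

There are at most $n^4$ distinct training contests. Replace a contest of weight $w$ by $\lfloor n^5w\rfloor$ copies of weight $n^{-5}$. This changes the average of any judge by at most $1/n$.

\xhdr{Phase 1: Two partitions}
For $i=1,2$, start with the trivial partition $\mathcal P_i=\{U\}$ and $s_i=2n^5$. A contest \emph{survives} if, for both $i$, its $i$th pair lies inside a piece of $\mathcal P_i$. Let $G_i$ be the multigraph of $i$th pairs of surviving contests.

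Apply Lemma~\ref{lem:sse} to $G_i$ and $s_i$. In case (i), refine $\mathcal P_i$ by the sets found, making all other leaves singletons, and divide $s_i$ by $\sqrt R$. Every piece of $\mathcal P_i$ always has volume at most $s_i$ in $G_i$, and some contest always survives. So after $O(\log^{1/3}n)$ refinements, (ii) holds for both $i$. A $2^{-O(\log^{2/3}n)}$ fraction of the contests survive.

\xhdr{Most pairs are far apart}
For the analysis, root the tree and take its heavy-path decomposition \cite{ST}. This partitions the vertices into vertical \emph{heavy paths}. The remaining edges are \emph{light}, and each leaf has at most $\log n$ light edges above it. A leaf below the top of a heavy path $Q$ \emph{attaches} to $Q$ at its lowest ancestor on $Q$, which may be the leaf itself.

Fix $i$. For a piece $P\in\mathcal P_i$ and a vertex $z$ of a heavy path $Q$, let $\mu_P(z)$ be the volume in $G_i$ of the leaves of $P$ that attach to $Q$ at $z$. Given a pair in $P$, let $Q$ be the heavy path through its lowest common ancestor. Call the pair \emph{tight} if $\mu_P$ sums to at most $s_i/(4R)$ over the vertices of $Q$ between the two attachment points, inclusive.

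We claim that fewer than a third of the edges of $G_i$ are tight. For each $P$ and $Q$, lay out the vertices of $Q$ in order as consecutive intervals of lengths $\mu_P(z)$. Cut the line into cells of length $s_i/R$, with a uniformly random shift. For each cell, form the set of leaves of $P$ that attach at vertices whose intervals lie inside the cell.

These sets have volume at most $s_i/R$. Any two are nested or disjoint, because all leaves below a lower heavy path attach to a higher one at the same vertex. So the maximal sets are disjoint, and by (ii) they span less than a quarter of the edges. Each tight pair lies in one of them with probability at least $3/4$. This proves the claim. It follows that at least a third of the surviving contests have no tight pair.

\xhdr{Phase 2: Finding a judge}
For each $i$ and each $P\in\mathcal P_i$, give lengths to the edges of the tree. A light edge has length $2$. An edge $zz'$ of a heavy path has length $(\mu_P(z)+\mu_P(z'))/(4s_i)$, plus $1/2$ if it is the top edge of that path. Each heavy path then has total length at most $1$.

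Call heavy paths and single light edges \emph{chains}. For $a\in P$, let $x^i_a$ have one coordinate for each chain, equal to the total length of the edges of that chain above $a$. Then $\|x^i_a\|^2=O(\log n)$. For a surviving training contest, consider
\[
\Gamma=\ip{x^1_d-x^1_a}{x^2_c-x^2_b}.
\]
Each chain contributes the product of the signed lengths along which the two tree paths traverse it, with downward counted as positive.

A chain on which the two paths share an edge contributes a nonnegative amount, and a shared light edge contributes $4$. So a negative contribution, which is at least $-1$, can come only from a heavy path $Q$ that meets both paths but contains none of their shared edges. Three pairwise intersecting paths in a tree have a common vertex. At that vertex the two paths share an edge, which is not on $Q$ and so is light. Each light edge touches only two heavy paths. Hence $\Gamma\ge0$ always, and $\Gamma\ge2$ if a light edge is shared.

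If no light edge is shared, there are no negative contributions, and the shared edges lie on a single heavy path $Q$. Suppose neither pair is tight. Each of the two paths either uses the top edge of $Q$ or has its highest vertex on $Q$. In both cases it traverses length at least $1/(16R)$ of $Q$. So $\Gamma\ge1/(16R)^2$.

The average of $\Gamma$ over the surviving contests is therefore $\Omega(R^{-2})$. Apply \eqref{eq:AN} to the sum of $(e_d-e_a)(e_c-e_b)^\top$ over these contests. It gives sign vectors $u,v$ for which the judge
\[
H=\one[\text{the contest survives}]\cdot(u_d-u_a)(v_c-v_b)/4
\]
has weighted average $2^{-O(\log^{2/3}n)}$. This judge is specified by $O(n\log n)$ bits, and Lemma~\ref{lem:boost} with $M=n^4$ completes the proof.
\end{proof}

\section{Comparison in two dimensions}

Suppose now that $U$ carries two hidden orders. A rule is comparison-based if its choice from $S$ depends only on how the two orders rank $S$. We show that Theorem~\ref{thm:passive} has no analogue here. The reduction is a simple instance of the method of Daniely and Vardi \cite{DV}.

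We use their assumption that local pseudorandom generators with polynomial stretch exist. It says that for every $s>1$ there are $r$ and a predicate $P:\{0,1\}^r\to\{0,1\}$ with the following property. Draw $x\in\{0,1\}^N$ and $N^s$ tuples $(i_1,\dots,i_r)$ of distinct indices, all uniformly at random. Given the tuples, no polynomial-time algorithm distinguishes the bits $P(x_{i_1},\dots,x_{i_r})$ from independent fair bits with advantage more than $1/3$.

\begin{proposition}\label{prop:two}
Under this assumption, for every $s>1$ there are a constant $k$ and a comparison-based rule on $k$-sets in two dimensions that no polynomial-time algorithm learns under all distributions from $n^s$ observations, with error at most $1/10$ and success probability at least $3/4$.
\end{proposition}

\begin{proof}
Take $r$ and $P$ for the exponent $s+1$, and let $k=r+1$. List a $k$-set as $u_1,\dots,u_r,u_0$, increasing in the first order. Let $z_j=1$ if $u_j$ is above $u_0$ in the second order, and $z_j=0$ otherwise. The rule chooses $u_1$ if $P(z)=1$, and chooses $u_0$ otherwise.

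Let $U$ consist of the pairs $(j,i)\in[r]\times[N]$ and one more alternative $o$, so that $n=rN+1$. The first order sorts the pairs by $j$ and puts $o$ last. The second puts $(j,i)$ above $o$ exactly when $x_i=1$. On the set $\{(1,i_1),\dots,(r,i_r),o\}$, the choice is then determined by $P(x_{i_1},\dots,x_{i_r})$, and it determines that bit.

Convert $n^s+N\le N^{s+1}$ tuples and bits into observations. Train the learner on the first $n^s$, and accept if it errs on at most a quarter of the rest. We accept pseudorandom bits with probability at least $3/4-o(1)$, and fair bits with probability $o(1)$. This contradicts the assumption.
\end{proof}

\section{Discussion}

The proposal of \cite{KMU} was that choice-set effects need not make inference harder. For comparison-based choices in one dimension, we have shown that this holds in a strong form. Efficient prediction takes nearly as little data as for a ranking, whether the menus are designed, sampled from an unknown distribution, or chosen by an adversary. For general rules in two dimensions the proposal fails, under a standard assumption.

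Several questions remain. We do not know whether the factor $n^{o(1)}$ in Theorems~\ref{thm:online} and~\ref{thm:tree} can be made polylogarithmic. Our results on arbitrary streams need to know who is choosing, while our result on anonymous populations needs uniform menus. Handling anonymous populations under arbitrary distributions is the natural next step. Finally, the outlier rule that \cite{KMU} uses to model similarity aversion depends on where midpoints fall, which the order alone does not determine. Our method does not cover it, even on the line.

\end{document}
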